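\documentclass[10pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\step}[1]{\begin{itemize}\item\textbf{#1}\end{itemize}}

\begin{document}
\title{\textbf{A short proof of global existence and decay for the generalized chemotaxis-Navier-Stokes system in $\R^3$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the chemotaxis-Navier-Stokes system in $\R^3$ with fluid dissipation $(-\Delta)^\alpha$. For $\frac34<\alpha<\frac54$, He, Shou and Wu proved that $H^2$ data with small $L^2$-norm and integrable densities generate a unique global strong solution, which is bounded in $H^2$ and decays at the rates of the linear equations. We give a short, self-contained proof of this theorem. First, we show that a suitably weighted $H^2$-norm is a Lyapunov functional, which yields global existence. Then we obtain all the decay rates of the two densities from one of the inequalities already used for this functional. The proof covers $\frac12<\alpha\le\frac54$ without distinction of cases, and its smallness threshold does not depend on the initial masses.
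\end{abstract}

\noindent{\bf Keywords.} Chemotaxis-Navier-Stokes system; Fractional dissipation; Lyapunov functional; Global strong solution; Time decay.\\
2020 {\bf MSC.} 35A01; 35B40; 35Q35; 92C17.

\section{Introduction}

This paper concerns the system
\begin{equation}\label{sys}
\begin{cases}
\partial_t n+u\cdot\nabla n=\Delta n-\nabla\cdot(\chi(c)n\nabla c),\\
\partial_t c+u\cdot\nabla c=\Delta c-nf(c),\\
\partial_t u+u\cdot\nabla u+\nabla P=-(-\Delta)^\alpha u-n\nabla\phi,\\
\nabla\cdot u=0,
\end{cases}
\end{equation}
posed for $t>0$ and $x\in\R^3$ with the data
\begin{equation}\label{data}
(n,c,u)|_{t=0}=(n_0,c_0,u_0).
\end{equation}
The unknowns are the bacterial density $n\ge0$, the oxygen concentration $c\ge0$, the fluid velocity $u$ and the pressure $P$. The sensitivity $\chi$, the consumption rate $f$ and the potential $\phi=\phi(x)$ are given. We write $\Lambda^s=(-\Delta)^{s/2}$ for the Fourier multiplier $|\xi|^s$. The model with $\alpha=1$ is due to Tuval et al.\ \cite{Tuval}.

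If $n=c=0$, only the fluid equations remain. For $\alpha=1$, Leray \cite{Leray} showed that their solutions stay regular when $\|u_0\|_{L^2}\|\nabla u_0\|_{L^2}$ is small, so that small energy can compensate for large derivatives. Results of this kind were later proved for compressible flows by Huang, Li and Xin \cite{HLX}, and for conservation laws arising in chemotaxis by Peng, Wen and Zhu \cite{PWZ}.

For the coupled system with $\alpha=1$, Duan, Lorz and Markowich \cite{DLM} obtained global solutions and decay rates for small $H^3$ perturbations of constant states. Small data in scaling-invariant spaces were treated by Kozono, Miura and Sugiyama \cite{KMS} and by Yomgne Diebou \cite{YD}, for constant sensitivity and linear consumption. When $u\cdot\nabla u$ is dropped, Chae, Kang and Lee \cite{CKL} proved global existence for small $\|c_0\|_{L^\infty}$, and a recent preprint of Shi, Wang and Yang \cite{SWY} treats large data in the case $\chi=1$, $f(c)=c$.

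The closest work is that of He, Shou and Wu \cite{HSW}. Besides blow-up criteria and a global result for $\alpha\ge\frac54$, which we do not revisit, they proved global existence and decay for \eqref{sys}--\eqref{data} when $\frac34<\alpha<\frac54$ and only the $L^2$-norm of the data is small \cite[Theorem 1.5]{HSW}. Our aim is a simpler proof of that theorem. No result of \cite{HSW} is assumed.

\paragraph{Main result.} We keep the hypotheses of \cite{HSW}, namely
\begin{equation}\label{H1}
(n_0,c_0,u_0)\in H^2(\R^3),\qquad n_0,c_0\ge0,\qquad\nabla\cdot u_0=0,
\end{equation}
and
\begin{equation}\label{H2}
\left\{
\begin{aligned}
&\chi\in W^{2,\infty}_{loc}([0,\infty)),\qquad f\in W^{1,\infty}_{loc}([0,\infty)),\qquad f(0)=0,\qquad f\ge0,\\
&\nabla\phi,\ |x|\nabla\phi\in W^{2,\infty}(\R^3),\qquad |x|^{1+\alpha}\nabla\phi\in L^\infty(\R^3).
\end{aligned}
\right.
\end{equation}
A \emph{global strong solution} is a solution with $n,c\ge0$ such that, for every $T>0$,
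\begin{equation}\label{class}
(n,c,u)\in C([0,T];H^2),\qquad(\nabla n,\nabla c,\Lambda^\alpha u)\in L^2(0,T;H^2).
\end{equation}

\begin{theorem}\label{main}
Let $\frac12<\alpha\le\frac54$ and assume \eqref{H2}. For every $M>0$ there is $\delta=\delta(M,\alpha,\chi,f,\phi)>0$ with the following property. If the data satisfy \eqref{H1} and
\begin{equation}\label{small}
\|\nabla^2(n_0,c_0,u_0)\|_{L^2}\le M,\qquad\|(n_0,c_0,u_0)\|_{L^2}\le\delta,
\end{equation}
then \eqref{sys}--\eqref{data} has a unique global strong solution, and
\begin{equation}\label{uniform}
\sup_{t\ge0}\|(n,c,u)\|_{H^2}^2+\int_0^\infty\|(\nabla n,\nabla c,\Lambda^\alpha u)\|_{H^2}^2\,dt\le C_0\|(n_0,c_0,u_0)\|_{H^2}^2
\end{equation}
with $C_0=C_0(\alpha,\chi,f,\phi)$. If moreover $n_0,c_0\in L^1(\R^3)$, then
\begin{equation}\label{decay}
\left\{
\begin{aligned}
&\|(n,c)(t)\|_{L^p}\le C(1+t)^{-\frac32(1-\frac1p)},&&1\le p\le\infty,\\
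&\|\nabla^j(n,c)(t)\|_{L^2}\le C(1+t)^{-\frac34-\frac j2},&&j=1,2,\\
&\|u(t)\|_{L^p}\le C(1+t)^{-\frac{3}{2\alpha}(\frac12-\frac1p)},&&2\le p\le\tfrac{6}{3-2\alpha},\\
&\|\Lambda^\alpha u(t)\|_{L^2}\le C(1+t)^{-\frac12},
\end{aligned}
\right.
\end{equation}
with $C$ independent of $t$.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains {\rm\cite[Theorem 1.5]{HSW}}, whose threshold also depends on the second derivatives of the data {\rm(}see {\rm\cite[Proposition 4.1]{HSW})}. It adds the exponents $\frac12<\alpha\le\frac34$ and $\alpha=\frac54$, and the rates for $\|(n,c)\|_{L^\infty}$ and $\|\nabla^2(n,c)\|_{L^2}$. Moreover, $\delta$ is independent of $\|(n_0,c_0)\|_{L^1}$, whereas the decay proof in {\rm\cite{HSW}} needs $\|(n,c)\|_{L^{3/2}}$ to be small.
\end{remark}

Let us explain where the simplification comes from. The proof in \cite{HSW} starts from a local theory for large data. It then propagates the smallness of
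\[
\|\nabla c\|_{L^3},\qquad\|u\|_{L^3},\qquad\int_0^t\|\nabla u\|_{L^2}^{\frac{4\alpha}{4\alpha-3}}\,d\tau
\]
through estimates of each unknown in $L^2$, $\dot H^1$ and $\dot H^2$, treating $\alpha<1$ and $\alpha\ge1$ separately. The decay of $(n,c)$ requires further estimates in $L^p$ and $\dot H^1$.

We use instead the single functional
\begin{equation}\label{E}
\E:=K^2\|(n,c)\|_{L^2}^2+K\|u\|_{L^2}^2+\|\Delta(n,c,u)\|_{L^2}^2 .
\end{equation}
On a ball of $H^2$ of arbitrary radius $R$, all terms but one in the $\dot H^2$-estimate are of lower order. By interpolation they cost only a multiple $C(R)$ of the $L^2$-dissipation, and a large weight $K$ absorbs this cost. The remaining term carries the factor $\|n\|_{L^\infty}$, which is $O(K^{-1/4})$ when $\E\le R^2$. Thus $\E$ is nonincreasing, and Friedrichs' scheme gives a global solution directly. Neither an $\dot H^1$-estimate nor a separate local theory is needed. The same $\dot H^2$-inequality gives the decay of $\Delta(n,c)$, and the other rates for $(n,c)$ follow by interpolation.

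The individual tools are known. Adding energies with suitable weights is a classical device, see \cite{MN,DLM}. Deducing decay from an energy inequality and interpolation is Nash's argument \cite{Nash}, developed for higher derivatives by Guo and Wang \cite{GW} and used at lower order in \cite{HSW}. From \cite{HSW} we also take the treatment of $n\nabla\phi$ by Hardy's inequality and the time-weighted estimate of $\Lambda^\alpha u$.

Section \ref{sec:pre} collects standard facts. Section \ref{sec:main} contains the Lyapunov inequality and the decay estimates, and Section \ref{sec:ext} records two extensions. The passage to the limit and uniqueness are proved in the appendix, Section \ref{sec:app}.

\section{Preliminaries}\label{sec:pre}

\paragraph{Notations.} We write $v=(n,c)$, $U=(n,c,u)$ and $\|\cdot\|=\|\cdot\|_{L^2(\R^3)}$. By Plancherel's theorem, $\|\nabla^2w\|=\|\Delta w\|$ and $\|\nabla^3w\|=\|\nabla\Delta w\|$. We use the norm $\|w\|_{H^2}^2=\|w\|^2+\|\Delta w\|^2$ and the dissipations
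\[
\D_0:=\|\nabla v\|^2+\|\Lambda^\alpha u\|^2,\qquad\D_2:=\|\nabla\Delta v\|^2+\|\Lambda^\alpha\Delta u\|^2,\qquad\D:=\D_0+\D_2.
\]
The Leray projector is $\mathbb P$, and $J_k$ is the Fourier projector onto $\{|\xi|\le k\}$.

Splitting into low and high frequencies shows that, for every $\varepsilon>0$,
\begin{equation}\label{interp}
\|\Lambda^sw\|^2\le\varepsilon\|\Lambda^bw\|^2+C_\varepsilon\|\Lambda^aw\|^2\qquad\text{if }a\le s<b.
\end{equation}

\begin{lemma}[Sobolev and Hardy inequalities, {\cite[Chapters 1--2]{BCD}}]\label{SH}
For $0\le s<\frac32$ and $w\in H^s(\R^3)$,
\[
\|w\|_{L^{6/(3-2s)}}+\big\||x|^{-s}w\big\|\le C\|\Lambda^sw\|.
\]
For $s>\frac32$, the space $H^s(\R^3)$ is an algebra embedded in $L^\infty$.
\end{lemma}

By \eqref{H2}, the function $|x|\nabla\Delta\phi$ is bounded. This is clear for $|x|\le1$, and for $|x|\ge1$ it follows by expanding $\Delta(|x|\nabla\phi)$. Hence Hardy's inequality with $s=1$ gives
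\begin{equation}\label{force}
\|n\nabla\phi\|+\big\||x|^\alpha n\nabla\phi\big\|\le C\|\nabla n\|,\qquad\|\Delta(n\nabla\phi)\|\le C(\|\nabla n\|+\|\Delta n\|).
\end{equation}

\begin{lemma}[Gagliardo-Nirenberg inequality, \cite{Nir}]\label{GN}
Let $0\le j<m$ be integers, $1\le p\le\infty$, $1\le q<\infty$ and $\frac jm\le\theta<1$, with $j-\frac3p=\theta(m-\frac32)-(1-\theta)\frac3q$. Then
\[
\|\nabla^jw\|_{L^p}\le C\|w\|_{L^q}^{1-\theta}\|\nabla^mw\|^\theta\qquad\text{for }w\in L^q\cap H^m(\R^3).
\]
\end{lemma}

Applying this with $m=2$ to $w=v$, $q=2$ and to $w=\nabla v$, $q=6$, we get
\begin{equation}\label{agmon}
\|v\|_{L^\infty}\le C\|v\|^{\frac14}\|\Delta v\|^{\frac34},\qquad
\|\nabla v\|_{L^\infty}+\|\nabla^2v\|_{L^3}\le C\|\Delta v\|^{\frac12}\|\nabla\Delta v\|^{\frac12}.
\end{equation}

\begin{lemma}[{\cite[Corollary 4]{Simon}, \cite[Chapter III, Lemma 1.2]{Temam}}]\label{time}
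Let $T>0$ and $\sigma\ge0$.
\begin{itemize}
\item[\rm(i)] If $w_k$ is bounded in $L^\infty(0,T;H^2)$ and $\partial_tw_k$ is bounded in $L^2(0,T;L^2)$, then $\{w_k\}$ is relatively compact in $C([0,T];H^1(B))$ for every ball $B$.
\item[\rm(ii)] If $w\in L^2(0,T;H^\sigma)$ and $\partial_tw\in L^2(0,T;H^{-\sigma})$, then $w\in C([0,T];L^2)$, and $\|w\|^2$ is absolutely continuous with derivative $2\langle\partial_tw,w\rangle$.
\end{itemize}
\end{lemma}

\section{Global existence and time decay}\label{sec:main}

For $s<0$ set $\chi(s)=\chi(0)+s\chi'(0)$ and $f(s)=0$. Then $\chi$, $\chi'$ and $f$ are locally Lipschitz on $\R$, and $sf(s)\ge0$. Define
\[
F:=-\big(u\cdot\nabla n+\nabla\cdot(\chi(c)n\nabla c),\ u\cdot\nabla c+|n|f(c)\big),\qquad G:=u\cdot\nabla u+n\nabla\phi,
\]
and consider
\begin{equation}\label{app}
\partial_tv-\Delta v=JF,\qquad\partial_tu+\Lambda^{2\alpha}u=-J\mathbb PG,\qquad U|_{t=0}=JU_0.
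\end{equation}
For $J={\rm Id}$ and $n,c\ge0$, this is \eqref{sys}--\eqref{data} with $\nabla P=(\mathbb P-{\rm Id})G$. For $J=J_k$ it is Friedrichs' approximation. We have written $|n|$ in $F$ because $J_k$ does not preserve positivity.

For $J=J_k$, \eqref{app} is an ordinary differential equation in $\{U\in L^2:J_kU=U,\ \nabla\cdot u=0\}$. Its right-hand side is Lipschitz on bounded sets, because all $H^s$-norms are equivalent on this space and $J_k\nabla$ is bounded on $L^2$. It therefore has a $C^1$ solution, which exists as long as its $L^2$-norm stays bounded.

\subsection{Proof of Theorem \ref{main}: Global existence}

Everything rests on the following property of the functional \eqref{E}.

\begin{proposition}\label{prop}
For every $R>0$ there is $K=K(R,\alpha,\chi,f,\phi)\ge1$ such that, for all $k$, the solutions of \eqref{app} with $J=J_k$ satisfy
\begin{equation}\label{lyap}
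\ddt\E+\frac12\D\le0\qquad\text{whenever }\E\le R^2.
\end{equation}
\end{proposition}

In this subsection, constants may depend on $R,\alpha,\chi,f,\phi$, but not on $K$ or $k$. We need one estimate of $F$.

\begin{lemma}\label{lemF}
If $\|U\|_{H^2}\le R$ and $v\in H^3$, then, with $g:=\|\nabla u\|^4+\|v\|_{H^2}^4$,
\[
\|\nabla F\|\le C\|v\|_{L^\infty}\|\nabla\Delta v\|+Cg^{\frac14}\|\Delta v\|^{\frac12}\|\nabla\Delta v\|^{\frac12}.
\]
\end{lemma}

\begin{proof}
We have $|v|\le C$, $|f(c)|\le C|c|$ and
\[
\nabla\cdot(\chi(c)n\nabla c)=\chi(c)n\Delta c+\chi(c)\nabla n\cdot\nabla c+\chi'(c)n|\nabla c|^2.
\]
Differentiating $F$ once thus gives, almost everywhere,
\[
|\nabla F|\le C|v||\nabla^3v|+C|u||\nabla^2v|+C\big(|\nabla u|+|v|+|\nabla v|^2+|\nabla^2v|\big)|\nabla v|.
\]
The bracket has $L^2$-norm at most $Cg^{1/4}$, since $\|\nabla v\|_{L^4}^2\le CR\|v\|_{H^2}$. Also $\|u\|_{L^6}\le Cg^{1/4}$. So the last two terms have $L^2$-norm at most $Cg^{1/4}(\|\nabla^2v\|_{L^3}+\|\nabla v\|_{L^\infty})$, and \eqref{agmon} finishes the proof.
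\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Let $K\ge1$ and $\E\le R^2$. Then $\|U\|_{H^2}\le R$ and $\|v\|\le R/K$, so $g\le C$ and, by \eqref{agmon},
\begin{equation}\label{vsmall}
\|v\|_{L^\infty}\le CK^{-\frac14}.
\end{equation}
We test \eqref{app} with $U$ and $\Delta^2U$. The projectors leave these functions unchanged and therefore drop out.

\step{Step 1: $L^2$-estimates.}
The transport terms vanish and $|n|f(c)c\ge0$, so
\[
\frac12\ddt\|v\|^2+\|\nabla v\|^2\le\int_{\R^3}\chi(c)n\nabla c\cdot\nabla n\,dx\le CK^{-\frac14}\|\nabla v\|^2.
\]
By \eqref{force} and Hardy's inequality,
\[
\frac12\ddt\|u\|^2+\|\Lambda^\alpha u\|^2\le\big\||x|^\alpha n\nabla\phi\big\|\,\big\||x|^{-\alpha}u\big\|\le C\|\nabla v\|\|\Lambda^\alpha u\|.
\]
Hence, for large $K$,
\begin{equation}\label{low}
\ddt\|v\|^2+\|\nabla v\|^2\le0,\qquad\ddt\|u\|^2+\|\Lambda^\alpha u\|^2\le C_1\|\nabla v\|^2.
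\end{equation}

\step{Step 2: $\dot H^2$-estimates.}
Lemma \ref{lemF} and \eqref{vsmall} give
\[
\frac12\ddt\|\Delta v\|^2+\|\nabla\Delta v\|^2\le\|\nabla F\|\|\nabla\Delta v\|
\le CK^{-\frac14}\|\nabla\Delta v\|^2+Cg^{\frac14}\|\Delta v\|^{\frac12}\|\nabla\Delta v\|^{\frac32}.
\]
For large $K$, Young's inequality turns this into
\begin{equation}\label{key}
\ddt\|\Delta v\|^2+\|\nabla\Delta v\|^2\le Cg\|\Delta v\|^2.
\end{equation}
For the velocity we use $\int(u\cdot\nabla\Delta u)\cdot\Delta u\,dx=0$, Sobolev's inequality and \eqref{force}:
\begin{align*}
\ddt\|\Delta u\|^2+2\|\Lambda^\alpha\Delta u\|^2
&\le C\|\nabla u\|_{L^3}\|\nabla^2u\|_{L^3}^2+2\|\Delta(n\nabla\phi)\|\|\Delta u\|\\
&\le C\big(\|\Lambda^{\frac52}u\|^2+\|\Delta U\|^2+\|\nabla v\|^2\big).
\end{align*}
Add this to \eqref{key}. On the right-hand side, $v$ appears with derivatives of orders $1,2\in[1,3)$, and $u$ with derivatives of orders $2,\frac52\in[\alpha,2+\alpha)$. By \eqref{interp}, that side is at most $\frac12\D_2+C_2\D_0$. Thus
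\begin{equation}\label{high}
\ddt\|\Delta U\|^2+\frac12\D_2\le C_2\D_0.
\end{equation}

\step{Step 3: Choice of the weight.}
Combining \eqref{low} and \eqref{high} with the weights in \eqref{E}, we find
\[
\ddt\E+(K^2-C_1K-C_2)\|\nabla v\|^2+(K-C_2)\|\Lambda^\alpha u\|^2+\frac12\D_2\le0.
\]
This implies \eqref{lyap} once we also require $K\ge C_1+C_2+1$.
\end{proof}

Given $M$, let $K=K_M$ be the weight associated with $R=M+2$, and put $\delta:=1/\max\{K_M,K_1\}$. Denote by $\E_0$ the value of $\E$ at $U_0$. By \eqref{small}, every approximate solution satisfies
\[
\E(0)\le\E_0\le1+M^2<R^2.
\]
By \eqref{lyap}, $\E$ never reaches $R^2$. The approximate solutions are therefore global, and
\begin{equation}\label{bound}
\E(t)+\frac12\int_0^t\D\,d\tau\le\E_0\qquad\text{for all }t\ge0.
\end{equation}
In Section \ref{sec:app} we let $k\to\infty$. We show there that the limit is the unique global strong solution and that it still satisfies \eqref{key} and \eqref{bound}.

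The left-hand side of \eqref{uniform} is thus at most $3\E_0$. To see that $C_0$ can be chosen independent of $M$, note that $\E_0\le2\|U_0\|_{H^2}^2$ if $\|\Delta U_0\|\ge1$. Otherwise the argument applies with $M=1$, and then $\E_0\le K_1^2\|U_0\|_{H^2}^2$.

\subsection{Proof of Theorem \ref{main}: Time decay}\label{sec:decay}

Now let $n_0,c_0\in L^1$, and allow constants to depend on the data. We know that $\|U\|_{H^2}\le C$ and $\D\in L^1(0,\infty)$. Also $\|v\|_{L^1}\le C$, because the masses do not increase (Section \ref{sec:app}, Step 3).

\step{Step 1: Decay of $n$ and $c$.}
Lemma \ref{GN} with $q=1$ gives
\[
\|v\|\le C\|\nabla v\|^{\frac35},\qquad\|\Delta v\|\le C\|\nabla\Delta v\|^{\frac79}.
\]
The first inequality yields $\|v\|^4\le C\|v\|^{10/3}\le C\|\nabla v\|^2$. Since $\|\nabla u\|^4\le\|u\|^2\|\Delta u\|^2$, it follows that
\[
g\le C\big(\|\Delta U\|^2+\|\nabla v\|^2\big)\le C\D .
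\]
By the second inequality and \eqref{key}, the function $y=\|\Delta v\|^2$ therefore satisfies $y'+\kappa y^{9/7}\le C\D y$ for some $\kappa>0$. Then $z:=y\exp(-C\int_0^t\D\,d\tau)$ is comparable to $y$ and satisfies $z'+\kappa z^{9/7}\le0$. So $z$ is nonincreasing, and $(z^{-2/7})'\ge\frac27\kappa$ as long as $z>0$. Hence
\[
\|\Delta v(t)\|\le C(1+t)^{-\frac74}.
\]
For $j=0$, $1\le p\le\infty$, and for $j=1$, $p=2$, Lemma \ref{GN} with $\theta=\frac27(j+3-\frac3p)$ now gives
\[
\|\nabla^jv\|_{L^p}\le C\|v\|_{L^1}^{1-\theta}\|\Delta v\|^\theta\le C(1+t)^{-\frac32(1-\frac1p)-\frac j2}.
\]
This proves the first two lines of \eqref{decay}.

\step{Step 2: Decay of $u$.}
Let $Y=\|\Lambda^\alpha u\|^2$. We test the velocity equation with $\Lambda^{2\alpha}u$, as Lemma \ref{time}(ii) with $w=\Lambda^\alpha u$ and $\sigma=\alpha$ permits, and get
\[
Y'\le\|u\cdot\nabla u\|^2+\|n\nabla\phi\|^2.
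\]
Since $\alpha\le\frac52-\alpha<2+\alpha$, Sobolev's inequality and \eqref{interp} give
\[
\|u\cdot\nabla u\|^2\le\|u\|_{L^{6/(3-2\alpha)}}^2\|\nabla u\|_{L^{3/\alpha}}^2\le CY\|\Lambda^{\frac52-\alpha}u\|^2\le C\D Y.
\]
By \eqref{force} and Step 1, $\|n\nabla\phi\|^2\le C(1+t)^{-5/2}$. As $Y\le\D$, we obtain
\[
\ddt\big[(1+t)Y\big]\le C\D\,(1+t)Y+\D+C(1+t)^{-\frac32}.
\]
Gr\"onwall's lemma shows that $(1+t)Y$ is bounded, which is the last line of \eqref{decay}. The third line follows from
\[
\|u\|_{L^p}\le\|u\|^{1-\theta}\|u\|_{L^{6/(3-2\alpha)}}^\theta\le CY^{\frac\theta2},\qquad\theta=\frac3\alpha\Big(\frac12-\frac1p\Big).
\]
Together with the appendix, this proves Theorem \ref{main}.\qed

\section{Conclusion and extensions}\label{sec:ext}

Global existence came from the monotonicity of one weighted norm, and the decay of both densities from the single inequality \eqref{key}. Two variants need no new argument.

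\medskip
\noindent(1) \emph{Stronger dissipation.} The restriction $\alpha\le\frac54$ was used only in Step 2 of Subsection \ref{sec:decay}. Existence, uniqueness, \eqref{uniform} and the rates for $(n,c)$ hold for all $\frac12<\alpha<\frac32$. The upper limit is that of Hardy's inequality.

\medskip
\noindent(2) \emph{Stokes flow.} Removing $u\cdot\nabla u$ only removes terms from the estimates. So Theorem \ref{main} holds for the generalized chemotaxis-Stokes system for all $\frac12<\alpha<\frac32$.

\section{Appendix: Passage to the limit and uniqueness}\label{sec:app}

Let $U_k$ be the solution of \eqref{app} with $J=J_k$, and let $T>0$ be arbitrary.

\step{Step 1: Convergence.}
By \eqref{bound}, $U_k$ is bounded in $L^\infty(0,T;H^2)$ and $\Lambda^{2\alpha}u_k$ is bounded in $L^2(0,T;L^2)$. The corresponding $F$ and $G$ are then bounded in $L^\infty(0,T;L^2)$, and $\partial_tU_k$ in $L^2(0,T;L^2)$. By Lemma \ref{time}(i), a diagonal subsequence converges to some $U$ in $C([0,T];H^1(B))$ for all $T$ and all balls $B$. The products
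\[
u_k\otimes U_k,\qquad\chi(c_k)n_k\nabla c_k,\qquad|n_k|f(c_k),\qquad n_k\nabla\phi
\]
are bounded in $L^2((0,T)\times\R^3)$ and converge locally in this space, hence also weakly. Since $J_k\to{\rm Id}$ strongly on $L^2$, the limit $U$ solves \eqref{app} with $J={\rm Id}$. It satisfies \eqref{bound} by weak lower semicontinuity.

\step{Step 2: Continuity in time.}
Lemma \ref{lemF} gives $F\in L^2(0,T;H^1)$. For $s=\min\{2,1+\alpha\}$ we have $s>\frac32>2-\alpha$, so the algebra property of $H^s$ and \eqref{force} give $G\in L^2(0,T;H^s)\subset L^2(0,T;H^{2-\alpha})$. Lemma \ref{time}(ii) therefore applies to $U$ with $\sigma=0$, to $\Delta v$ with $\sigma=1$, and to $\Delta u$ with $\sigma=\alpha$. This proves \eqref{class}. It also justifies for $U$ the energy identity leading to \eqref{key}. As $\E\le R^2$, inequality \eqref{key} holds for $U$ at almost every time.

\step{Step 3: Sign and mass.}
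Both $w=n$ and $w=c$ solve an equation of the form
\[
\partial_tw-\Delta w+\nabla\cdot(bw)=-h,
\]
with $(b,h)=(u+\chi(c)\nabla c,\,0)$ and $(b,h)=(u,\,|n|f(c))$, respectively. In both cases $h\ge0$, $h=0$ on $\{w<0\}$, and $b\in L^2(0,T;L^\infty)\cap L^\infty(0,T;L^2)$. Testing with $w_-=\min\{w,0\}$ gives
\[
\ddt\|w_-\|^2\le\|b\|_{L^\infty}^2\|w_-\|^2,\qquad w_-(0)=0.
\]
Thus $n,c\ge0$, and $U$ is a global strong solution of \eqref{sys}--\eqref{data}.

Suppose that $w(0)\in L^1$. Take $\zeta\in C_c^\infty(\R^3;[0,1])$ with $\zeta(0)=1$, and test with $\zeta_r=\zeta(\cdot/r)$:
\[
\int_{\R^3}w(t)\zeta_r\,dx\le\|w(0)\|_{L^1}+\int_0^t\|w\|\big(\|\Delta\zeta_r\|+\|b\|\|\nabla\zeta_r\|_{L^\infty}\big)\,d\tau.
\]
The last integral is $O(r^{-1/2})$ as $r\to\infty$, so $\|w(t)\|_{L^1}\le\|w(0)\|_{L^1}$ by Fatou's lemma.

\step{Step 4: Uniqueness.}
Let $U$ and $U^*$ be strong solutions on $[0,T]$ with the same data, and let $\widetilde U=U-U^*$. No smallness is assumed. Both solutions are bounded, so the differences of the terms $un$, $uc$ and $nf(c)$ are pointwise at most $C|\widetilde U|$. The difference of the terms $\chi(c)n\nabla c$ is at most $C|\nabla c||\widetilde U|+C|\nabla\widetilde c|$, and that of the terms $G$ equals $\widetilde u\cdot\nabla u+u^*\cdot\nabla\widetilde u+\widetilde n\nabla\phi$. Testing the difference equations with $\widetilde n$, $\widetilde c$, $\widetilde u$ and using Young's inequality, we get
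\begin{align*}
\ddt\|\widetilde n\|^2&\le C(1+\|\nabla c\|_{L^\infty}^2)\|\widetilde U\|^2+C_3\|\nabla\widetilde c\|^2,\\
\ddt\|\widetilde c\|^2+\|\nabla\widetilde c\|^2&\le C\|\widetilde U\|^2,\\
\ddt\|\widetilde u\|^2&\le C(1+\|\nabla u\|_{L^\infty})\|\widetilde U\|^2.
\end{align*}
By \eqref{class} and $\alpha>\frac12$, both $\nabla c$ and $\nabla u$ belong to $L^2(0,T;L^\infty)$. Gr\"onwall's lemma, applied to $\|\widetilde n\|^2+C_3\|\widetilde c\|^2+\|\widetilde u\|^2$, gives $\widetilde U=0$.\qed

\end{document}
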